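\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\op{\operatorname}
\newcommand\Ext{\op{Ext}}
\newcommand\Gen{\op{Gen}}
\newcommand\GL{\op{GL}}
\newcommand\GHilb{G\text{-}\mathrm{Hilb}}
\newcommand\Hom{\op{Hom}}
\newcommand\Irr{\op{Irr}}
\newcommand\rank{\op{rank}}
\newcommand\SL{\op{SL}}
\newcommand\Spec{\op{Spec}}
\newcommand\Tor{\op{Tor}}
\newcommand\otimesk{\otimes_k}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
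\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}
\title[Extended McKay correspondence]
{An elementary proof of the extended McKay correspondence
for quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite small subgroup of $\GL(2)$.
Ishii and Nakamura described the generator sheaf of the ideal of the
universal $G$-cluster over $\GHilb(\bA^2)$ in terms of the special
representations of $G$, using integral functors between derived
categories. We give a short direct proof of their theorem.
Its tools are the right exactness of $H^1$ on the resolution and the
Riemann--Roch formula on $\bP^1$.
Ishii's local McKay correspondence and his computation of the transforms
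of the simple sheaves at the origin, on which the original proof rests,
follow as corollaries.
\end{abstract}
\maketitle

\section{Introduction.}
\label{sec:intro}
Let $k$ be an algebraically closed field, and $G\neq\{1\}$ a finite
subgroup of $\GL(2,k)$ whose order is invertible in $k$.
We suppose that $G$ is small, so that it acts freely on the complement of
the origin in $U=\bA^2_k$.
A $G$-cluster is a $G$-invariant finite subscheme of $U$ whose coordinate
ring is the regular representation of $G$.
The moduli space $Y=\GHilb(U)$ of $G$-clusters is the minimal resolution
of $U/G$ by \cite{Ishii02}.

Let $\fm$ be the ideal of the origin of $U$. A point $y$ of the exceptional
set $E\subset Y$ is an ideal $I_y\subset\fm$, whose minimal generators form the
$k[G]$-module $\Gen(I_y)=I_y/\fm I_y$. If $\cI$ is the ideal of the
universal $G$-cluster, then these modules are the fibers of the sheaf
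$\cI/\fm\cI$ on $Y$. The restriction of $\cI/\fm\cI$ to the fundamental
divisor $F$ is called the generator sheaf.
The purpose of this article is to give a simple proof of the following
theorem of Ishii and Nakamura \cite[Theorem~1.1]{IN16}.

\begin{thm}\label{thm:main}
The generator sheaf is isomorphic, as an $O_F$-module with $G$-action, to
$$
\Bigl(\bigoplus_{\rho}O_{E(\rho)}(-1)\otimesk\rho\Bigr)
\oplus\bigl(O_F(-F)\otimesk\rho_0\bigr).
$$
Here $\rho_0$ is the trivial representation, the sum is taken over the
non-trivial special irreducible representations $\rho$ of $G$
(Definition~\ref{defn:special}), and $E(\rho)$ is the component of $E$
which corresponds to $\rho$ (Theorem~\ref{thm:Wunram}).
\end{thm}

The precise forms given in \cite[\S~3]{IN16} are proved in
Theorem~\ref{thm:global} and Corollary~\ref{cor:local}.

For $G\subset\SL(2)$, the generators of $I_y$ were found case by case by
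Ito and Nakamura \cite{ItoNakamura99}, and uniformly by Crawley-Boevey
\cite{CB00} by means of preprojective algebras. Kapranov and Vasserot
\cite{KV00} combined the result of \cite{ItoNakamura99} with a derived
equivalence to compute the transforms $\Psi(O_0\otimesk\rho^*)$ of the
simple $G$-sheaves at the origin. For small $G\subset\GL(2)$, these complexes
and the modules $\Gen(I_y)$ were determined by Ishii
\cite[Theorems~5.1, 7.1]{Ishii02}. The proof in \cite{IN16} takes Ishii's
computation of $\Psi$ as its input and compares $\Psi$ with the
integral functor with kernel $\cI$. The same complexes occur as the simple
objects in the tilting theory of Van den Bergh \cite[\S~3.5]{VdB04}; see
\cite{IU15} for its relation to $\GHilb(U)$, and \cite{CLY26} for
the analogous problem in dimension three.

We use none of these computations. We look at the kernel $\cT$ of the map
$\cI/\fm\cI\to O_Y$ given by evaluation at the origin. Since $H^1$ is right
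exact on $Y$, the cohomology of $\cT$ can be read off from its definition.
We find that $H^0(\cT)=H^1(\cT)=0$ and that
$$
H^1(\cM_\sigma^\vee\otimes\cT)\simeq\sigma
$$
for the tautological bundle $\cM_\sigma$ of each non-trivial special
representation $\sigma$. By Riemann--Roch on $\bP^1$, these groups
determine $\cT$, and Theorem~\ref{thm:main} follows. No derived category,
duality theorem, Koszul or Auslander--Reiten sequence, or classification of
the groups enters the proof.
Apart from standard facts on rational singularities, we quote only the two
results which are needed to state Theorem~\ref{thm:main}: that $Y$ is the
minimal resolution, and Wunram's bijection $\rho\mapsto E(\rho)$.

The individual devices are not new. Passing the vanishing of $H^1$ to
quotient sheaves is familiar from the theory of full sheaves
\cite{AV85}, \cite{E85}, \cite{Wunram88}, and from \cite[\S~3.2]{VdB04}.
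Sheaves without cohomology were used by Bridgeland \cite{Bridgeland02}, and
Lemma~\ref{lemma:acyclic} is an elementary form of the pairing between
projective and simple objects in \cite[\S~3.5]{VdB04}.
Lemma~\ref{lemma:Hom}~(1) is a version of a theorem of Auslander
\cite{Auslander86}; compare \cite[1.5]{KV00}.
Our contribution is the direct computation in Proposition~\ref{prop:key},
which takes the place of the integral functors.

The article is organized as follows. In Section~\ref{sec:prelim}, we fix
notation and show how to recognize the sheaves $O_{E(\rho)}(-1)$.
In Section~\ref{sec:generator}, we compute the cohomology of $\cT$,
prove Theorem~\ref{thm:main}, and recover the two theorems of Ishii.
Section~\ref{sec:example} contains an example.

\section{Tautological bundles and special representations}
\label{sec:prelim}

\subsection{The resolution $Y$}
Let $S=k[x_1,x_2]$ be the coordinate ring of $U$, $S_1$ the space of linear
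forms, and $\fm=S_1S$. Put $R=S^G$, $\fm_R=\fm\cap R$ and $X=\Spec R$.
The natural morphism $f:Y\to X$ is the minimal resolution
\cite[Theorem~3.1]{Ishii02}. We denote by $E_1,\dots,E_m$ the irreducible
components of $E$. The fundamental divisor $F$ is the smallest
divisor with support $E$ which is effective and satisfies $FE_i\le0$ for all $i$.
Cohomology, $\Hom$, $\Ext$ and $\otimes$ are taken over $Y$ unless
otherwise indicated.

The singularity of $X$ is rational \cite{Viehweg77}. Hence
\begin{equation}\label{eq:rational}
H^0(O_Y)=R,\quad H^1(O_Y)=0,\quad E_i\simeq\bP^1,\quad
\fm_RO_Y=O_Y(-F),
\end{equation}
where the last equality is \cite[Theorem~4]{Artin66}.
As $X$ is affine and $f$ is proper with fibers of dimension at most one,
$H^2$ vanishes on quasi-coherent $O_Y$-modules. Therefore
\begin{equation}\label{eq:right exact}
\Ext^1(\cM,-)=H^1(\cM^\vee\otimes-)\ \text{ is right exact}
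\end{equation}
on quasi-coherent $O_Y$-modules, for every vector bundle $\cM$.

\subsection{The universal $G$-cluster}
We regard sheaves on $Y\times_kU$ as sheaves on $Y$ with an action of $S$.
Thus the structure sheaf is $\cA=O_Y\otimesk S$, and the universal
$G$-cluster $\cZ$ gives an exact sequence
\begin{equation}\label{eq:universal}
0\to\cI\to\cA\to\cR\to0,
\end{equation}
where $\cR$ is a vector bundle whose fibers are regular representations.
In particular $\cR^G=O_Y$, and $f$ is defined by the map $R\to H^0(\cR^G)$.
So for every $a\in R$ we have a section
$$
\delta(a):=a\otimes1-1\otimes a\in H^0(\cI)\subset H^0(\cA)=R\otimesk S.
$$

Every $O_Y$-module $\cF$ with an $O_Y$-linear action of $G$ decomposes as
$$
\cF=\bigoplus_{\rho\in\Irr(G)}\cF_\rho\otimesk\rho,\qquad
\cF_\rho=(\cF\otimesk\rho^*)^G,
$$
and $\cF\mapsto\cF_\rho$ is exact. We put $\cM_\rho:=\cR_\rho$, so that
$\cM_{\rho_0}=O_Y$. By \eqref{eq:universal}, the vector bundle $\cM_\rho$
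is generated by global sections, namely by the elements of
$M_\rho=(S\otimesk\rho^*)^G$. As $M_\rho$ and $\cM_\rho$ both have rank
$\dim\rho$, the bundle $\cM_\rho$ is $f^*M_\rho$ modulo torsion, that is, the
full sheaf of $M_\rho$.

\begin{defn}\label{defn:special}
A representation $\rho\in\Irr(G)$ is {\em special} if
$H^1(\cM_\rho^\vee)=0$.
\end{defn}

The curves $E(\rho)$ are defined by the following theorem
\cite[Theorem~1.2]{Wunram88}. See \cite[\S~3.2]{Uehara26} for arbitrary
characteristic. It is usually stated for the indecomposable reflexive
modules over the completion of $R$, which are the completions of the
$M_\rho$ \cite{Auslander86}.

\begin{thm}\label{thm:Wunram}
The non-trivial special representations can be numbered
$\rho_1,\dots,\rho_m$ so that the bundles $\cM_i:=\cM_{\rho_i}$ satisfy
$c_1(\cM_i)E_j=\delta_{ij}$. One writes $E(\rho_i)=E_i$.
\end{thm}

Let $\varepsilon:\cA\to\cA/\fm\cA=O_Y$ be the evaluation at the origin of $U$.

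\begin{lemma}\label{lemma:invariants}
The following hold.
\begin{enumerate}
\item The $O_Y$-module $\cI^G$ is generated by the $\delta(a)$ with
$a\in\fm_R$.
\item $\varepsilon(\cI)=O_Y(-F)$. Hence $\cR/\fm\cR=O_F$, with trivial
action of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\cI^G$ is the kernel of the multiplication
$O_Y\otimesk R\to O_Y$. Modulo the $O_Y$-span of these $\delta(a)$, any
local section of $O_Y\otimesk R$ has the form $h\otimes1$, and $h\otimes1$
lies in the kernel only if $h=0$. This proves (1). Since $\varepsilon$ is
$G$-invariant, averaging gives $\varepsilon(\cI)=\varepsilon(\cI^G)$.
By (1) and \eqref{eq:rational}, this is $\fm_RO_Y=O_Y(-F)$.
\end{proof}

\begin{lemma}\label{lemma:Hom}
Let $\sigma\in\Irr(G)$. As $S$-modules with $G$-action,
\begin{enumerate}
\item $\Hom(\cM_\sigma,\cR)=S\otimesk\sigma$, and in particular $H^0(\cR)=S$,
\item the submodule $\Hom(\cM_\sigma,\fm\cR)$ is $S\otimesk\sigma$ if
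$\sigma\neq\rho_0$, and $\fm$ if $\sigma=\rho_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contraction with $v\in\sigma$ maps $\cM_\sigma\subset\cR\otimesk\sigma^*$
to $\cR$. Extending $S$-linearly, we get a map
$S\otimesk\sigma\to\Hom(\cM_\sigma,\cR)$.
Over $Y'=Y\setminus E$, the universal cluster is the $G$-torsor
$\pi:U'=U\setminus\{0\}\to Y'$. There we have $\cR=\pi_*O_{U'}$, and
$\pi^*\cM_\sigma=O_{U'}\otimesk\sigma^*$ by Galois descent. Hence
$$
\Hom_{Y'}(\cM_\sigma,\cR)=\Hom_{U'}(O_{U'}\otimesk\sigma^*,O_{U'})
=S\otimesk\sigma,
$$
and the composite
$S\otimesk\sigma\to\Hom(\cM_\sigma,\cR)\to\Hom_{Y'}(\cM_\sigma,\cR)$ is the
identity. The second arrow is injective because $\cR$ is locally free.
This proves (1).

If $\sigma\neq\rho_0$, then $1\otimes v$ maps $\cM_\sigma$ into the
$\sigma$-isotypic part of $\cR$, which lies in $\fm\cR$ by
Lemma~\ref{lemma:invariants}~(2). The elements $1\otimes v$ generate
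$S\otimesk\sigma$, so (2) holds in this case. Finally the ideal
$H^0(\fm\cR)$ of $S$ contains $\fm$, and it does not contain $1$
because $\cR/\fm\cR\neq0$.
\end{proof}

\subsection{Sheaves without cohomology}
For a coherent sheaf $\cF$ with support in $E$, let $\ell_i(\cF)$ be its
length at the generic point of $E_i$.

\begin{lemma}\label{lemma:acyclic}
Let $\cN$ be a coherent $O_Y$-module with support in $E$ such that
$H^0(\cN)=H^1(\cN)=0$. Then the following hold.
\begin{enumerate}
\item $\ell_i(\cN)=\dim\Ext^1(\cM_i,\cN)$ for every $i$.
\item If $\ell_i(\cN)=0$ for all $i$, then $\cN=0$.
\item If $\ell_i(\cN)=\delta_{ij}$ for some $j$ and all $i$, then
$\cN\simeq O_{E_j}(-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every coherent sheaf $\cF$ with support in $E$ satisfies
$$
\chi(\cM_i^\vee\otimes\cF)=\rank(\cM_i)\,\chi(\cF)-\ell_i(\cF).
$$
Indeed, both sides are additive in $\cF$. Since $\cF$ is killed by a product
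of the ideals $O_Y(-E_j)$, we may assume that it is a sheaf on a single
$E_j\simeq\bP^1$. The formula is then Riemann--Roch, because
$c_1(\cM_i)E_j=\delta_{ij}$. Now take $\cF=\cN$. We have $\chi(\cN)=0$, and
$\Hom(\cM_i,\cN)=0$ because $\cM_i$ is generated by global sections and
$H^0(\cN)=0$. This proves (1).

As $H^0(\cN)=0$, a subsheaf of $\cN$ with finite support is zero.
This proves (2). In (3), the subsheaf $O_Y(-E_j)\cdot\cN$ has finite
support, so it is zero. Thus $\cN$ is a torsion free $O_{E_j}$-module of
rank one, that is, a line bundle on $\bP^1$. Its degree is $-1$ since
$\chi(\cN)=0$.
\end{proof}

\section{The generator sheaf}
\label{sec:generator}

\subsection{The sheaf $\cT$ and its cohomology}
We define
$$
\cJ:=\cI\cap\fm\cA,\qquad \cT:=\cJ/\fm\cI.
$$
By Lemma~\ref{lemma:invariants}~(2), $\varepsilon$ induces a
$G$-equivariant exact sequence of coherent $O_Y$-modules
\begin{equation}\label{eq:T}
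0\to\cT\to\cI/\fm\cI\to O_Y(-F)\otimesk\rho_0\to0.
\end{equation}
Outside $E$ the ideals $\cI$ and $\fm\cA$ are comaximal, so their
intersection equals their product. Hence the support of $\cT$ lies in $E$.

\begin{prop}\label{prop:key}
The following hold.
\begin{enumerate}
\item $H^0(\cT)=0$.
\item For every special representation $\sigma$, there is a $G$-isomorphism
$$
\Ext^1(\cM_\sigma,\cT)\simeq
\begin{cases}\sigma&(\sigma\neq\rho_0),\\ 0&(\sigma=\rho_0).\end{cases}
$$
In particular $H^1(\cT)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
First we prove (1). The map $H^0(\cA)=R\otimesk S\to H^0(\cR)=S$ is
surjective and $H^1(\cA)=0$, so $H^1(\cI)=0$. Since $\fm\cI$ is a quotient
of $S_1\otimesk\cI$, we get $H^1(\fm\cI)=0$ from \eqref{eq:right exact}.
Therefore any section of $\cT$ lifts to a section $t$ of $\cJ$. Write
$t=\sum_j a_j\otimes s_j\in H^0(\fm\cA)=R\otimesk\fm$. As $t$ is a section of
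$\cI$, we have $\sum_ja_js_j=0$ in $S$. Hence
$$
t=\sum_j(1\otimes s_j)\,\delta(a_j)\in H^0(\fm\cI),
$$
and the given section of $\cT$ is zero.

Next we prove (2). Let $\cM=\cM_\sigma$, $P=\Hom(\cM,\cR)$ and
$P'=\Hom(\cM,\fm\cR)$. Multiplication gives a commutative diagram with
exact rows
$$
\begin{CD}
0@>>>S_1\otimesk\cI@>>>S_1\otimesk\cA@>>>S_1\otimesk\cR@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>\cJ@>>>\fm\cA@>>>\fm\cR@>>>0,
\end{CD}
$$
in which the left vertical map has cokernel $\cT$. The two middle terms are
direct sums of copies of $O_Y$, and $\Ext^1(\cM,O_Y)=0$ since $\sigma$ is
special. So $\Hom(\cM,-)$ yields a $G$-equivariant commutative diagram with
exact rows
$$
\begin{CD}
H^0(\cM^\vee)\otimesk S_1\otimesk S@>>>S_1\otimesk P@>>>
S_1\otimesk\Ext^1(\cM,\cI)@>>>0\\
@V{\alpha}VV@V{\beta}VV@V{\gamma}VV\\
H^0(\cM^\vee)\otimesk\fm@>>>P'@>>>\Ext^1(\cM,\cJ)@>>>0.
\end{CD}
$$
Since $\alpha$ is surjective, $\beta$ and $\gamma$ have isomorphic
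cokernels. The cokernel of $\gamma$ is $\Ext^1(\cM,\cT)$ by
\eqref{eq:right exact}. Thus
$$
\Ext^1(\cM,\cT)\simeq P'/\fm P.
$$
By Lemma~\ref{lemma:Hom}, the right-hand side is
$(S/\fm)\otimesk\sigma=\sigma$ for $\sigma\neq\rho_0$, and $\fm/\fm=0$ for
$\sigma=\rho_0$.
\end{proof}

\subsection{The global and the local correspondence}
Let $\fn=\fm_RS$, and let $\fn_Y\subset\cI$ be the ideal of $\cA$ generated
by the $\delta(a)$ with $a\in\fm_R$. It is the ideal of $Y\times_XU$.
Following \cite{IN16}, we put
$$
\cV^\dagger:=(\cI/\fm\cI)\otimes O_F,\qquad
\cV:=\cI/(\fm\cI+\fn_Y).
$$
Thus $\cV^\dagger$ is the generator sheaf, and Theorem~\ref{thm:main} is the
last assertion of the next theorem.

\begin{thm}\label{thm:global}
There are $G$-equivariant isomorphisms of $O_Y$-modules
\begin{gather*}
\cV\simeq\cT\simeq\bigoplus_{i=1}^mO_{E_i}(-1)\otimesk\rho_i,\\
\cI/\fm\cI\simeq\cV\oplus\bigl(O_Y(-F)\otimesk\rho_0\bigr),\qquad
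\cV^\dagger\simeq\cV\oplus\bigl(O_F(-F)\otimesk\rho_0\bigr).
\end{gather*}
\end{thm}

\begin{cor}\label{cor:local}
For every closed point $y\in E$, there are $G$-isomorphisms
\begin{align*}
\cV\otimes O_y&\simeq I_y/(\fm I_y+\fn)\simeq\bigoplus_{i:\,y\in E_i}\rho_i,\\
\cV^\dagger\otimes O_y&\simeq\Gen(I_y)\simeq
\rho_0\oplus\bigoplus_{i:\,y\in E_i}\rho_i.
\end{align*}
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:global} and
Corollary~\ref{cor:local}]
Decompose $\cT=\bigoplus_\rho\cT_\rho\otimesk\rho$. By
Proposition~\ref{prop:key}, we have $H^0(\cT_\rho)=H^1(\cT_\rho)=0$, and
$\dim\Ext^1(\cM_i,\cT_\rho)$ is the multiplicity of $\rho$ in $\rho_i$.
Lemma~\ref{lemma:acyclic} now gives
$$
\cT_\rho\simeq
\begin{cases}
O_{E_j}(-1)&(\rho=\rho_j,\ 1\le j\le m),\\
0&(\text{otherwise}).
\end{cases}
$$
In particular $\cT^G=0$. So in \eqref{eq:T}, the subsheaf $\cT$ is the sum of
the non-trivial isotypic parts of $\cI/\fm\cI$, and the invariant part
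$(\cI/\fm\cI)^G$ maps isomorphically onto $O_Y(-F)$. By
Lemma~\ref{lemma:invariants}~(1), this invariant part is the image of
$\fn_Y$, whence $\cV\simeq\cT$. Since $E_i\le F$ for all $i$, tensoring with
$O_F$ does not change $\cT$, and the formula for $\cV^\dagger$ follows.

As $\cR$ is locally free, \eqref{eq:universal} remains exact after
tensoring with $O_y$. Hence $\cI\otimes O_y=I_y$. For $y\in E$ and
$a\in\fm_R$, the image of $\delta(a)$ in $I_y$ is $-a$. Therefore the fibers
of $\cV^\dagger$ and $\cV$ at $y$ are $I_y/\fm I_y$ and $I_y/(\fm I_y+\fn)$,
and the corollary follows from the theorem.
\end{proof}

The second line of Corollary~\ref{cor:local} is
\cite[Theorem~7.1]{Ishii02}.

\begin{rem}
From Theorem~\ref{thm:Wunram} we have used only the existence, for each
$i$, of one special $\rho_i$ with $c_1(\cM_{\rho_i})E_j=\delta_{ij}$.
The rest of that theorem follows again: every special $\sigma\neq\rho_0$
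occurs in $\cT$ by Proposition~\ref{prop:key}~(2), so it is one of the
$\rho_i$.
\end{rem}

\subsection{The transforms of the simple sheaves}
Let $p:\cZ\to Y$ and $q:\cZ\to U$ be the projections, and let
$\Psi(-)=[p_*\bL q^*(-)]^G$ be the functor of \cite{Ishii02} and
\cite{IN16}. The input of the original proof,
\cite[Theorem~5.1]{Ishii02}, is now a consequence.

\begin{cor}\label{cor:Psi}
For $\rho\in\Irr(G)$, we have
$$
\Psi(O_0\otimesk\rho^*)\simeq
\begin{cases}
O_F&(\rho=\rho_0),\\
O_{E_i}(-1)[1]&(\rho=\rho_i,\ 1\le i\le m),\\
0&(\rho\ \text{non-special}).
\end{cases}
$$
\end{cor}
\begin{proof}
The cohomology sheaf of degree $-n$ of this complex is
$\Tor^S_n(\cR,S/\fm)_\rho$. We have $\Tor_0=O_F$ by
Lemma~\ref{lemma:invariants}, and $\Tor_1=\cT$ by \eqref{eq:universal} and
\eqref{eq:T}, as $\cA$ is flat over $S$. Up to a character of $G$, the sheaf
$\Tor_2$ is the subsheaf of $\cR$ killed by $\fm$. It vanishes outside $E$,
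hence everywhere because $\cR$ is locally free. The higher $\Tor$ sheaves
are zero. It remains to apply Theorem~\ref{thm:global}.
\end{proof}

\section{An example}
\label{sec:example}
Let $G=\langle\frac1n(1,1)\rangle$ with $n\ge2$. Then $F=E\simeq\bP^1$ and
$E^2=-n$. The points of $E$ are the ideals $I_y=(l)+\fm^n$, where
$l$ is a non-zero linear form. Writing $S_d$ for the space of forms of
degree $d$, we have
$$
\Gen(I_y)=kl\oplus(S_n/lS_{n-1}).
$$
Let $\rho_1$ be the character by which $G$ acts on $S_1$. The lines $kl$ form
the subbundle $O_E(-1)\otimesk\rho_1$ of $O_E\otimesk S_1$, whose quotient is
$\cM_1|_E\otimesk\rho_1=O_E(1)\otimesk\rho_1$. The lines $S_n/lS_{n-1}$ form
the $n$-th power of this quotient, which is
$O_E(n)\otimesk\rho_0=O_F(-F)\otimesk\rho_0$.
These are the two summands in Theorem~\ref{thm:main}.

\end{document}
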